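\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\spnewtheorem{invariant}{Invariant}{\bfseries}{\itshape}
\newcommand{\vstar}{{\nu^*}}
\newcommand{\weight}{{\bf w}}
\newcommand{\head}[1]{\par\vspace{.1in}\noindent{\bf #1}}

\title{Decremental All-Pairs ALL Shortest Paths\\ from One Path per Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of maintaining all shortest path dags, all locally shortest paths, and all betweenness centrality (BC) scores of a positively weighted directed graph under decremental vertex updates. Nasre, Pontecorvi and Ramachandran achieved amortized $O(\vstar^2 \cdot \log n)$ time per update, where $n$ is the number of vertices and the shortest paths through any one vertex use at most $\vstar=\Omega(n)$ edges. We give a simpler proof of their theorem. Our algorithm stores one arbitrary shortest path for each vertex pair, and finds every dag edge by extending these paths in one direction. Its search involves no path counts, and its correctness follows from one short invariant. For the dags and the BC scores, the same proof improves the bound to $O(n \cdot \vstar \cdot \log n)$.
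\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple directed graph on $n$ vertices in which each edge $e$ has a real weight $\weight(e)>0$, and let $d(x,y)$ be the distance from $x$ to $y$. The {\it SP dag} of a vertex $x$ is the union of the shortest paths (SPs) that start at $x$. The {\it all-pairs all shortest paths (APASP)} problem asks for all $n$ of these dags. We study it under {\it decremental updates}: an update names a vertex $v$, and deletes or raises the weights of any edges incident on $v$. A deleted vertex is kept as an isolated vertex.

When shortest paths are unique, the method of Demetrescu and Italiano~\cite{DI04} (`DI') handles a long sequence of such updates in amortized $O(n^2\cdot\log n)$ time each. Nasre, Pontecorvi and Ramachandran~\cite{NPR} (`NPR') extended this method to graphs with ties, and the fully dynamic algorithms of Pontecorvi and Ramachandran~\cite{PR15} are built on that extension. In this paper we reprove the NPR theorem with a simpler algorithm. Besides the dags, the theorem covers the following two objects.

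\head{Locally Shortest Paths (LSPs).}
A path is {\it locally shortest} if all of its proper subpaths are SPs~\cite{DI04}. There can be exponentially many LSPs, so NPR group together those with the same first edge and the same last edge. Each group is stored as a {\it triple}, which records this pair of edges, the common weight of the paths, and their number.

\head{Betweenness Centrality (BC).}
Suppose that there are $\sigma_{st}$ SPs from $s$ to $t$, of which $\sigma_{st}(v)$ contain $v$. The score $BC(v)$ is the sum of $\sigma_{st}(v)/\sigma_{st}$ over all $s,t\neq v$ with $\sigma_{st}>0$. Brandes~\cite{Brandes01} showed how to compute all scores in time linear in the total size of the SP dags.

\head{Our Results.}
Let $m^*$ be the number of edges that lie on SPs, and let $\vstar$ be the maximum, over $v\in V$, of the number of edges that lie on SPs containing $v$. Both parameters are maximized over the graphs in the update sequence. As in NPR, we assume that $\vstar=\Omega(n)$ and that arithmetic operations have unit cost. Our bounds include the time to process the initial graph.

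\begin{theorem}\label{th:main}
Over any sequence $\Sigma$ of $\Omega(m^*/\vstar)$ decremental updates, one can deterministically maintain
\begin{enumerate}
\item[(a)] all SP dags and all BC scores in amortized $O(n\cdot\vstar\cdot\log n)$ time per update;
\item[(b)] all SP dags, all BC scores and all LSPs, the last as explicit triples, in amortized $O(\vstar^2\cdot\log n)$ time per update.
\end{enumerate}
\end{theorem}

Part (b) is Theorem~1 of NPR. Part (a), which we obtain on the way, is to our knowledge new. Apart from balanced search trees, the only outside result we use is Brandes' recurrence, stated in Section~\ref{sec:output}.

\head{Discussion of the Parameters.}
We always have $\vstar\le m^*\le n^2$. For $\vstar=O(n)$ both parts give the DI bound. For larger $\vstar$, part (a) saves a factor of $\vstar/n$ over NPR, and is within a logarithmic factor of the $O(n\cdot\vstar)$ bound known for incremental updates~\cite{NPRinc}.

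\head{The DI and NPR Methods.}
DI keep a priority queue of LSPs for each vertex pair. On an update to $v$, a procedure {\em cleanup} discards the paths that contain $v$, and a Dijkstra-like procedure {\em fixup} generates the missing ones. The cost of generating paths is amortized against the number discarded. We take this outline from DI.

NPR run the same two procedures on triples. An update may destroy only some of the paths in a triple, and a triple can be generated from either end. Much of their work goes into subtracting and adding each path exactly once, and into bounding the visits to triples that already exist.

We avoid this work as follows. If the edge $(b,y)$ is in the SP dag of $x$, then it extends {\em every} SP from $x$ to $b$ to an SP. So it is enough to store {\em one} SP from $x$ to $b$, say with second vertex $a$, and to try only the edges out of $b$ in the SP dag of $a$. Path counts and triples are read off once the dags are known.

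Pruning a search from $x$ by the shortest paths of the second vertex $a$ is a known idea. It appears in the static version of DI given by Peres et al.~\cite{PSSZ13}, and in the algorithm of Yamane and Kobayashi~\cite{YK19}. The static algorithm of Cantone and Savino~\cite{CS26} passes last edges along the child lists of shortest path in-trees, as we will. These algorithms find one path per pair. Our observation is that arbitrary trees, paired with full dags, find all SPs, and that an update disturbs only $O(n\cdot\vstar)$ of the resulting extensions.

\head{Roadmap.}
Section~\ref{sec:system} defines the objects we store and counts them. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{th:main}.

\section{A System of Trees}\label{sec:system}

\noindent{\bf SP Extensions.}
For $a,b\in V$ we use the extension sets of DI and NPR:
\begin{align*}
L^*(a,b)&=\{x : (x,a)\in E \text{ and } \weight(x,a)+d(a,b)=d(x,b)<\infty\},\\
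R^*(a,b)&=\{y : (b,y)\in E \text{ and } d(a,b)+\weight(b,y)=d(a,y)<\infty\}.
\end{align*}
The sets $R^*(u,\cdot)$ are the adjacency lists of the SP dag of $u$, and the sets $L^*(\cdot,u)$ list the edges on SPs that end at $u$. Hence, for every vertex $u$,
\begin{equation}\label{eq:size}
\sum_{b}|R^*(u,b)|\le\vstar \qquad\text{and}\qquad \sum_{a}|L^*(a,u)|\le\vstar .
\end{equation}
Subpaths of SPs are SPs, so if $u$ lies on an SP from $a$ to $b$, then
\begin{equation}\label{eq:sub}
R^*(a,b)\subseteq R^*(u,b) \qquad\text{and}\qquad L^*(a,b)\subseteq L^*(a,u).
\end{equation}

\head{Tree System.}
A {\em tree system} has, for each $b\in V$, a tree $T_b$ in $G$ whose edges are directed towards the root $b$. The tree need not be spanning. For $x\in T_b$, we write $\pi(x,b)$ for the tree path from $x$ to $b$. The system also has a set $R(x,b)$ of out-neighbors of $b$ for each pair $x,b$, which is empty unless $x\in T_b$.

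The system is {\em valid} if every tree path is an SP and $R(x,b)\subseteq R^*(x,b)$ for all $x,b$. It is {\em complete} if, in addition, each $T_b$ contains all vertices that can reach $b$, and $R(x,b)=R^*(x,b)$ for all $x,b$. A complete system gives all distances and all SP dags. Different trees may break ties in unrelated ways.

\head{Candidate.}
We call $(x,by)$ a {\em candidate} for the pair $(x,y)$ if either
\begin{itemize}
\item $x=b$ and $(b,y)\in E$, or
\item $x$ has a parent $a$ in $T_b$, and $y\in R(a,b)$.
\end{itemize}
Its {\em walk} is $\pi(x,b)$ followed by the edge $(b,y)$. The {\em weight} of a candidate is that of its walk, and it {\em contains} $v$ if its walk does.

\head{Storing Locally Shortest Paths.}
A path $x\to a\leadsto b\to y$, where possibly $a=b$, is an LSP exactly when dropping either end edge leaves an SP. Equivalently, $a\leadsto b$ is an SP, $x\in L^*(a,b)$ and $y\in R^*(a,b)$. Thus the triples of $G$ are
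\begin{equation}\label{eq:triples}
\bigl((xa,by),\ \weight(x,a)+d(a,b)+\weight(b,y),\ \sigma_{ab}\bigr)
\qquad\text{for } a,b\in V \text{ and } (x,y)\in L^*(a,b)\times R^*(a,b),
\end{equation}
where $\sigma_{aa}=1$. Such a triple {\em contains} $v$ if $v\in\{x,y\}$ or $v$ lies on an SP from $a$ to $b$. For part (b) of the theorem it is stored in a search tree $P(x,y)$, with key $[\text{weight},a,b]$. (We allow $x=y$ for uniformity; the sets $P(x,x)$ can be ignored.) Each edge $(x,y)$ is also an LSP and has its own entry in $P(x,y)$. An update changes fewer than $2n$ of these entries, and we do not mention them again.

\head{Key Deviations from NPR.}
Our search runs on candidates, and triples are only output. A candidate is a single walk, so an update destroys it entirely or not at all. The set of candidates is determined by the graph and the tree system, so there is no need to record which ones have been generated.

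\vspace{.1in}
We need two counting lemmas. Their bounds on triples are due to NPR, and we include the proofs.

\begin{lemma}\label{lem:total}
A valid system has at most $n\cdot m^*+n^2$ candidates, and $G$ has at most $m^*\cdot\vstar$ triples.
\end{lemma}
\begin{proof}
At most $n^2$ candidates $(x,by)$ have $x=b$. In any other candidate the edge $(b,y)$ lies on an SP, which leaves $m^*$ choices for this edge and $n$ for $x$. In a triple the edge $(x,a)$ lies on an SP, and given $a$ there are at most $\vstar$ choices for $(b,y)$ by~\eqref{eq:size}. \qed
\end{proof}

\begin{lemma}\label{lem:thru}
A vertex $v$ is contained in at most $n\cdot\vstar+2n^2$ candidates of a valid system, and in at most $\vstar^2+2n\cdot\vstar$ triples.
\end{lemma}
\begin{proof}
At most $2n^2$ candidates $(x,by)$ have $v\in\{x,y\}$. In any other candidate containing $v$, the vertex $x$ has a parent $a$ in $T_b$, and $v$ lies on the SP $\pi(a,b)$. Then $y\in R^*(a,b)\subseteq R^*(v,b)$ by~\eqref{eq:sub}. This leaves $\vstar$ choices for $(b,y)$ by~\eqref{eq:size}, and $n$ for $x$.

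A triple with $x=v$ is determined by $a$ and $(b,y)$, so there are at most $n\cdot\vstar$ of these by~\eqref{eq:size}. The case $y=v$ is symmetric. In any other triple containing $v$ we have $x\in L^*(a,v)$ and $y\in R^*(v,b)$ by~\eqref{eq:sub}, which leaves $\vstar$ choices for each of $(x,a)$ and $(b,y)$. \qed
\end{proof}

\section{Decremental Algorithm}\label{sec:alg}

\noindent{\bf Data Structures.}
For each $x\in T_b$ we store its parent, a doubly linked list of its children, and the weight of $\pi(x,b)$. Each $R(x,b)$ is a balanced search tree. The candidates $(x,by)$ for a pair $(x,y)$ are kept in a balanced search tree $Q(x,y)$, with key $[\text{weight},b]$. The algorithm makes only three kinds of {\em elementary change}. By the definition of a candidate, their effects are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|l|}
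\hline
Elementary change & Candidates created (destroyed)\\
\hline\hline
insert (remove) an edge $(b,y)$ & $(b,by)$\\
attach (detach) a leaf $x$ with parent $a$ in $T_b$ & $(x,by)$ for each $y\in R(a,b)$\\
add $y$ to (remove $y$ from) $R(a,b)$ & $(x,by)$ for each child $x$ of $a$ in $T_b$\\
\hline
\end{tabular}
\end{center}

\noindent
Every elementary change updates $Q$ according to this table, so $Q$ always holds exactly the current candidates. A change takes $O(\log n)$ time, plus $O(\log n)$ for each candidate it creates or destroys.

\head{The Decremental Algorithm.}
We initialize by starting with no edges, $T_b=\{b\}$ for all $b$, and empty sets $R(x,b)$, and calling fixup$(E)$. For an update on $v$ that turns $G$ into $G'$, we call cleanup$(v)$ and then fixup$(F)$, where $F$ is the set of edges of $G'$ incident on $v$. We will show that the system is complete after each call to fixup.

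The restriction to decremental updates is used in the following way. A path that avoids $v$ keeps its weight, and no path becomes lighter. Hence {\em an SP of $G$ that avoids $v$ is an SP of $G'$.}

\subsection{The Cleanup Procedure}

Algorithm~\ref{algo:cleanup} cuts the subtree of $v$ out of every tree, always keeping the root.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE remove $v$ from every set $R(x,b)$ that contains it
\FOR{each $b$ with $v\in T_b$}
  \FOR{each $x$ in the subtree of $T_b$ rooted at $v$, children before parents}
    \STATE remove all elements of $R(x,b)$; {\bf if} $x\neq b$ {\bf then} detach $x$ from $T_b$
  \ENDFOR
\ENDFOR
\STATE remove all edges incident on $v$
\end{algorithmic}
\caption{cleanup$(v)$}
\label{algo:cleanup}
\end{algorithm}

\begin{lemma}\label{lem:cleanup}
Applied to a system that is valid for $G$, cleanup$(v)$ destroys exactly the candidates that contain $v$, and leaves a system that is valid for $G'$. It takes $O(n\cdot\vstar\cdot\log n)$ time.
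\end{lemma}
\begin{proof}
A vertex $x\neq b$ stays in $T_b$ exactly when $\pi(x,b)$ avoids $v$. An element $y$ stays in $R(x,b)$ exactly when $\pi(x,b)$ followed by $(b,y)$ avoids $v$. These paths were SPs of $G$, so the surviving ones are SPs of $G'$ with the same weights. This gives validity. The same two rules, and the removal of the edges at $v$, show that a candidate survives exactly when its walk avoids $v$. In particular, all stored weights remain correct.

By~\eqref{eq:size} there are $O(n^2+n\cdot\vstar)$ lookups and elementary changes. By Lemma~\ref{lem:thru} the same bound holds for the candidates destroyed. The time bound follows since $n=O(\vstar)$. \qed
\end{proof}

\subsection{The Fixup Procedure}

Algorithm~\ref{algo:fixup} settles all pairs in order of distance, whether or not the update affected them. In this subsection $d$, $R^*$ and validity refer to the graph obtained after Step~\ref{fix:edges}. The system is valid at that point, trivially at initialization and by Lemma~\ref{lem:cleanup} in an update.

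\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE insert the edges of $F$ with their current weights \label{fix:edges}
\STATE declare each pair $(x,y)$ {\em open} if $x\neq y$, and {\em closed} if $x=y$ \label{fix:open}
\WHILE{some open pair has a candidate}
  \STATE let $wt$ be the least weight of a candidate for an open pair, attained at the open pair $(x,y)$ \label{fix:min}
  \STATE let $S$ be the set of candidates of weight $wt$ in $Q(x,y)$ \quad // they stay in $Q(x,y)$
  \IF{$x\notin T_y$}
    \STATE take the walk of any candidate in $S$, and attach $x$ to $T_y$ as a child of its second vertex \label{fix:attach}
  \ENDIF
  \STATE {\bf for} each $(x,by)\in S$ with $y\notin R(x,b)$ {\bf do} add $y$ to $R(x,b)$ \label{fix:add}
  \STATE close $(x,y)$
\ENDWHILE
\end{algorithmic}
\caption{fixup$(F)$}
\label{algo:fixup}
\end{algorithm}

\begin{invariant}\label{inv}
The system is valid. For every closed pair $(x,y)$ we have $x\in T_y$, and $y\in R(x,b)$ for every $b$ with $y\in R^*(x,b)$.
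\end{invariant}

\begin{lemma}\label{lem:fixup}
Invariant~\ref{inv} holds at every test of the while loop, and fixup ends with a complete system.
\end{lemma}
\begin{proof}
At the first test only the pairs $(x,x)$ are closed. The invariant holds because $x\in T_x$, and because $x\notin R^*(x,b)$ for all $b$, weights being positive.

Assume that the invariant holds at some test. Let $\mu$ be the least distance of an open pair ($\mu=\infty$ if there is none), and suppose that $\mu<\infty$. Every pair at distance less than $\mu$ is closed. We claim:
\begin{quote}
If $d(x,y)=\mu$, then $(x,by)$ is a candidate of weight $\mu$ if and only if $y\in R^*(x,b)$.
\end{quote}
By validity a candidate $(x,by)$ has weight $d(x,b)+\weight(b,y)$, and this equals $\mu$ exactly when $y\in R^*(x,b)$. So we need only show that $y\in R^*(x,b)$ makes $(x,by)$ a candidate. This is immediate if $x=b$. Otherwise, since $d(x,b)<\mu$, the pair $(x,b)$ is closed, and $x$ has a parent $a$ in $T_b$. As $a$ lies on the SP $\pi(x,b)$, we have $y\in R^*(a,b)$ by~\eqref{eq:sub}, and
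\[
d(a,y)=d(a,b)+\weight(b,y)=\mu-\weight(x,a)<\mu .
\]
Hence $(a,y)$ is closed, and so $y\in R(a,b)$. This proves the claim.

No candidate is lighter than the distance of its pair. An open pair at distance $\mu$ has a candidate of weight $\mu$, by the claim applied to the last edge of an SP. So the loop is entered, and Step~\ref{fix:min} selects a pair $(x,y)$ with $wt=d(x,y)=\mu$. By the claim,
\begin{equation}\label{eq:S}
S=\{(x,by) : y\in R^*(x,b)\}.
\end{equation}
The walk taken in Step~\ref{fix:attach} is an SP, so its second vertex $a$ has $d(a,y)=\mu-\weight(x,a)<\mu$. Thus $(a,y)$ is closed, $a$ is already in $T_y$, and the new tree path has weight $\mu$. By~\eqref{eq:S}, Step~\ref{fix:add} preserves validity and supplies everything else that the invariant requires of $(x,y)$. Nothing is removed, so the invariant holds at the next test.

Each iteration closes a pair, so the loop ends. We have seen that it cannot end while $\mu<\infty$. Hence it ends with every pair at finite distance closed, and the invariant then says that the system is complete. \qed
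\end{proof}

\begin{lemma}\label{lem:fixup-time}
A call to fixup that creates $X$ candidates takes $O((n\cdot\vstar+X)\cdot\log n)$ time.
\end{lemma}
\begin{proof}
For Step~\ref{fix:min}, keep the open pairs with nonempty $Q(x,y)$ in a heap, keyed by the least weight in $Q(x,y)$. The heap is built at Step~\ref{fix:open} in $O(n^2\cdot\log n)$ time, and is adjusted in $O(\log n)$ time when a candidate is created or a pair is closed. Each pair is selected at most once, so by~\eqref{eq:S} and~\eqref{eq:size} the sets $S$ have total size at most $n\cdot\vstar$. There are therefore $O(n^2+n\cdot\vstar)$ elementary changes, and none of them destroys a candidate. \qed
\end{proof}

\subsection{Updating BC Scores and LSPs}\label{sec:output}

\noindent{\bf Path Counts and BC Scores.}
These are recomputed after each fixup. For a source $s$ we have $\sigma_{ss}=1$, and for $y\neq s$ the count $\sigma_{sy}$ is the sum of $\sigma_{sb}$ over the edges $(b,y)$ of the SP dag of $s$. For $b\neq s$ reachable from $s$, let $\delta_s(b)$ be the sum of $\sigma_{st}(b)/\sigma_{st}$ over all $t\neq b$ reachable from $s$. Brandes~\cite[Theorem~6]{Brandes01} proved that
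\[
\delta_s(b)=\sum_{y\in R^*(s,b)}\frac{\sigma_{sb}}{\sigma_{sy}}\,\bigl(1+\delta_s(y)\bigr).
\]
The score $BC(b)$ is the sum of these $\delta_s(b)$ over $s$. One pass over each dag in topological order, and one in reverse order, thus give all counts and scores in $O(n\cdot\vstar)$ time.

\head{Triples.}
For part (b) we run a second copy of the algorithm on the reverse graph. That graph has the same $m^*$ and $\vstar$, and its set $R^*(b,a)$ is our $L^*(a,b)$. So the tables $\weight,d,\sigma,L^*,R^*$ in~\eqref{eq:triples} are all available. They have total size $O(n\cdot\vstar)$, and we save a copy before each update. The initial triples are listed directly from~\eqref{eq:triples}.

\begin{lemma}\label{lem:triples}
Given these tables for $G$ and $G'$, the sets $P(x,y)$ can be updated by deleting only triples that contain $v$ and inserting the missing triples of $G'$. With $Y$ deletions and insertions in all, this takes $O((n\cdot\vstar+Y)\cdot\log n)$ time.
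\end{lemma}
\begin{proof}
Fix $a,b$. Let $A=L^*(a,b)$ and $B=R^*(a,b)$ in $G$, and let $A',B'$ be these sets in $G'$. If $d(a,v)+d(v,b)=d(a,b)$ in $G$, put $A_0=B_0=\emptyset$. Otherwise put $A_0=A\setminus\{v\}$ and $B_0=B\setminus\{v\}$. Then $A_0\times B_0$ indexes exactly the old triples for $a,b$ that do not contain $v$.

In the second case all SPs from $a$ to $b$ avoid $v$. They keep their weight, while the other paths from $a$ to $b$ stay strictly heavier, so $d(a,b)$ and $\sigma_{ab}$ do not change. Their extensions by a vertex of $A_0$, or by a vertex of $B_0$, are SPs that avoid $v$. So in both cases $A_0\subseteq A'$ and $B_0\subseteq B'$, and the triples indexed by $A_0\times B_0$ are triples of $G'$ with the same weights and counts.

It remains to delete the triples indexed by $(A\times B)\setminus(A_0\times B_0)$, and then to insert those indexed by $(A'\times B')\setminus(A_0\times B_0)$. The first set is the disjoint union of $(A\setminus A_0)\times B$ and $A_0\times(B\setminus B_0)$, and the second splits in the same way. Both can therefore be listed without visiting $A_0\times B_0$. By~\eqref{eq:size}, forming the factors for all $a,b$ takes $O(n\cdot\vstar\cdot\log n)$ time. Each listed triple then costs one search tree operation. \qed
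\end{proof}

\subsection{Complexity of the Decremental Algorithm}

We can now prove Theorem~\ref{th:main}. By Lemmas~\ref{lem:cleanup} and~\ref{lem:fixup}, the system is complete after initialization and after each update, so all outputs are correct.

Every candidate that is created is either destroyed by a later cleanup or present at the end. By Lemmas~\ref{lem:total}--\ref{lem:cleanup}, the number of creations, including those at initialization, is at most
\[
|\Sigma|\cdot(n\cdot\vstar+2n^2)+n\cdot m^*+n^2=O\bigl(n\cdot(m^*+|\Sigma|\cdot\vstar)\bigr).
\]
By Lemmas~\ref{lem:cleanup} and~\ref{lem:fixup-time}, the dags and BC scores are thus maintained in total time $O(n\cdot(m^*+|\Sigma|\cdot\vstar)\cdot\log n)$.

In the same way, by Lemmas~\ref{lem:total}, \ref{lem:thru} and~\ref{lem:triples}, at most $|\Sigma|\cdot(\vstar^2+2n\cdot\vstar)+m^*\cdot\vstar$ triples are ever inserted, and no more are deleted. With the triples included, the total time is $O(\vstar\cdot(m^*+|\Sigma|\cdot\vstar)\cdot\log n)$.

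When $|\Sigma|=\Omega(m^*/\vstar)$ we have $m^*=O(|\Sigma|\cdot\vstar)$. Dividing the two totals by $|\Sigma|$ gives (a) and (b). \qed

\section{Discussion}

One shortest path per pair, chosen arbitrarily, is enough to maintain all shortest paths under decremental updates. By Lemma~\ref{lem:total}, the algorithm uses $O(n\cdot m^*)$ space for the dags and BC scores. With explicit triples it uses $O(m^*\cdot\vstar)$ space, as NPR do.

The factor $\vstar^2$ arises only from writing the triples out, since the tables in~\eqref{eq:triples} already describe all LSPs within the bound of part (a). For triples stored with explicit weights this factor is unavoidable. Take five layers of sizes $k,k,1,k,k$, with all edges from each layer to the next present and of weight 1, so that $\vstar=2k^2+2k$. Adding 1 to the weight of every edge into the middle vertex changes the weights of the $k^4=\Omega(\vstar^2)$ triples from the first layer to the last, and this update can be repeated indefinitely. We leave open whether the factor $\vstar^2$ in the fully dynamic bounds of~\cite{PR15} can also be replaced by $n\cdot\vstar$.

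\end{document}
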